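\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\subqed}{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{The Exact Complexity of Strongly Arc Connected Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
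A space is $n$-sac if every sequence of $n$ distinct points is traversed in order by an arc, and $\omega$-sac if this holds for each $n$. Espinoza, Gartside, Kovan-Bakan and Mamatelashvili proved that the rational $n$-sac continua in $\R^N$, $N\ge3$, form a $\bS^1_1$-hard set. We find the exact complexity: for $2\le n\le\omega$ this set is complete for the class of $\bS^1_1$-inductive sets. So is the set of rational continua which are $n$-sac but not $(n+1)$-sac. Both results hold in the plane whenever the sets are nonempty. We also show that the set of all rational continua in $\R^N$, $N\ge 2$, is complete $\bS^1_1$-inductive, and that the regular $n$-sac curves form a coanalytic set.

Primary 54H05, 54F15; Secondary 03E15, 54F50.

Analytic induction, arc metric, C-set, $n$-strongly arc connected, rational curve, regular curve, Suslinian curve.
\end{abstract}

\section*{Introduction}

Strong arc connectedness was introduced by Espinoza, Gartside, Kovan-Bakan and Mamatelashvili in \cite{sac}. A space with at least $n$ points is \emph{$n$-sac} if any distinct points $x_1,\dots,x_n$ lie, in this order, on an arc. It is \emph{$\omega$-sac} if it is $n$-sac for every $n$. The property is delicate for \emph{rational} continua, those with a base of open sets whose boundaries are countable. In the hyperspace $\C(\R^N)$ of subcontinua of $\R^N$, write $R$ for the set of rational continua, $R_n$ for the set of $n$-sac members of $R$, and $R_{n,\neg(n+1)}$ for $R_n\setminus R_{n+1}$. Theorem~16 of \cite{sac} says that $R_n$ and $R_{n,\neg(n+1)}$ are $\bS^1_1$-hard when $N\ge3$.

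This leaves a wide gap. The definition of $n$-sac is $\bP^1_2$, and among arbitrary curves in $\R^4$ the property is $\bP^1_2$-complete \cite[Theorem~17]{sac}. The definition of rationality is $\bS^1_2$. Darji and Marcone \cite{dm} showed that the regular continua form a $\bP^0_4$-complete set and the Suslinian continua a $\bP^1_1$-complete set. The rational continua lie between these two classes, and as far as we are aware they were known only to form a $\bP^1_1$-hard $\bS^1_2$ set (see \cite{dm,mar}).

We close the gap. Our main result, Theorem~\ref{main}, is that \emph{for every $N\ge2$, each of the sets $R$, $R_n$ and $R_{n,\neg(n+1)}$ is complete $\bS^1_1$-inductive, unless it is empty.} The empty cases are $N=2$, $n\ge4$. The $\bS^1_1$-inductive sets, defined in Section~1, form the class also known as $\Game\bS^0_2$ (see \cite[7C]{mos}). It contains every set obtained from open sets by iterating complementation and the Souslin operation, and it is contained in $\bD^1_2$. Thus $R_n$ is far from analytic, yet strictly simpler than the set of all $n$-sac curves.

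The closest results we know are due to Debs and Saint Raymond. Saint Raymond \cite{sr} found a natural complete $\bS^1_1$-inductive set of trees, and in \cite{dsr0} game classes appear as lower bounds for zero-dimensionality of closed subsets of non-compact spaces. In \cite{dsr2} the complexity of the arc connected plane compacta is computed, and is found to be strictly below $\bP^1_2$. From the work on arc components in the plane \cite{bp,dsr1,dsr2} we borrow the idea of passing to the arc metric and exploiting its separability. For us separability comes from the Suslinian property instead of planarity. The use of tiles strung along sine curves comes from \cite{sac}.

Section~1 collects definitions and quoted results. In Section~2 we show that being $n$-sac is a coanalytic property of locally arc connected Polish spaces, and in Section~3 we apply this to Suslinian curves. Section~4 gives upper and lower bounds for rationality. These are combined in Section~5, and we finish with some open problems.

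\section{Preliminaries}

A \emph{compactum} is a compact metrizable space, a \emph{circle} is a simple closed curve, and $\N=\{0,1,\dots\}$. A family of sets is \emph{null} if for each $\varepsilon>0$ only finitely many members have diameter greater than $\varepsilon$. A continuum is \emph{Suslinian} if it has no uncountable family of pairwise disjoint nondegenerate subcontinua. Rational continua are Suslinian.

A \emph{cut} of a compactum $X$ between closed sets $A$ and $B$ is a pair $(F,G)$ of compact sets such that $F\cup G=X$ and $F\cap B=G\cap A=\emptyset$. We call the cut \emph{countable} if $F\cap G$ is countable. By compactness, $X$ is rational if and only if it has a countable cut between any two disjoint closed sets. Another equivalent condition is that removing some countable set leaves a space of dimension at most $0$ \cite[\S51]{kur}. So rationality passes to closed subsets and, by the countable sum theorem for dimension, \emph{a compactum which is a countable union of rational compacta is rational.}

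We use the cyclic connectivity theorem \cite{why}: in a locally connected continuum without cut points, any two points lie on a circle. We also need the following.

\begin{theorem}[{\cite[Propositions 4 and 6, Lemma 9, Theorem 11]{sac}}]\label{quoted} \
\begin{enumerate}
\item[(1)] A continuum in the plane is never $4$-sac.
\item[(2)] A nondegenerate continuum is $3$-sac if and only if any two of its points lie on a circle.
\item[(3)] For $n\ge2$, two $(2n-1)$-sac continua glued at exactly $n-1$ points form a continuum which is $n$-sac but not $(n+1)$-sac.
\item[(4)] An $\omega$-sac rational continuum exists.
\end{enumerate}
\end{theorem}

The \emph{arc metric} of a metric space $Z$ is
\[
\rho_Z(x,y)=\min\bigl(1,\ \inf\{\diam\gamma:\gamma\text{ is a path in $Z$ from $x$ to $y$}\}\bigr).
\]
It is a metric, and it dominates the original metric truncated at $1$. Every path in $Z$ is $\rho_Z$-continuous, so $Z$ and $(Z,\rho_Z)$ have the same paths and arcs. Open $\rho_Z$-balls of radius at most $1$ are arc connected. If $Z$ is complete then so is $\rho_Z$: when $\sum\rho_Z(x_k,x_{k+1})<1$, paths from $x_k$ to $x_{k+1}$ with summable diameters concatenate to a path ending at $\lim x_k$.

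For descriptive set theory we follow \cite{kech,mos}. The \emph{C-sets} of a Polish space form the smallest $\sigma$-algebra containing the open sets and closed under the Souslin operation. Preimages of C-sets under C-measurable maps are C-sets.

Let $P$ be Polish and $D$ countable. An \emph{analytic induction} is a family of monotone maps $\Phi_\xi:2^D\to2^D$, for $\xi\in P$, such that the relation `$d\in\Phi_\xi(E)$' is analytic in $(\xi,E,d)$. Let $\Phi_\xi^\infty$ be the least $E\subseteq D$ with $\Phi_\xi(E)\subseteq E$. A set is \emph{$\bS^1_1$-inductive}, or just \emph{inductive}, if it has the form $\{\xi:d_0\in\Phi^\infty_\xi\}$ for some analytic induction and some $d_0\in D$. An inductive set is \emph{complete} if every inductive subset of a zero-dimensional Polish space is a continuous preimage of it. It is enough to check this for subsets of $\N^\N$. The next lemma is well known.

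\begin{lemma}\label{ind}
The inductive sets are closed under countable unions and intersections, include the C-sets, and are $\bD^1_2$.
\end{lemma}
\begin{proof}
Countably many inductions, with distinguished elements $d_s$, can be run side by side on the disjoint union of their domains. Add a new element, which belongs to $\Phi_\xi(E)$ when some $d_s$ is in $E$, or when all are, or (for indices $s\in\N^{<\N}$) when $\exists z\,\forall k\ d_{z\restrict k}\in E$. This gives closure under union, intersection and the Souslin operation. For the dual of the Souslin operation, add all $s\in\N^{<\N}$ as new elements, put $s$ in $\Phi_\xi(E)$ when $d_s\in E$ or every $s\concat i$ is in $E$, and distinguish the empty sequence. So the inductive sets with inductive complement, which plainly include the open sets, include all C-sets.

The definition of `$d_0\in\Phi_\xi^\infty$' is $\bP^1_2$. It is equivalent to a $\bS^1_2$ statement: some subset of $D$ containing $d_0$ has a well ordering $\prec$ such that each of its elements $d$ is in $\Phi_\xi(\{d':d'\prec d\})$.
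\end{proof}

\section{Locally Arc Connected Spaces}

The aim of this section is to remove the quantifier `there is an arc' from the definition of $n$-sac. We begin with a form of Menger's theorem. The argument is that of Whyburn \cite{why2}.

\begin{lemma}\label{menger}
Let $Z$ be an arc connected metric space, $a\ne b$ points of $Z$, and $H\subseteq Z$. Suppose each point of $Z$ is missed by some path from $\{a,b\}$ to $H$. Then there are disjoint paths from $a$ to $H$ and from $b$ to $H$.
\end{lemma}
\begin{proof}
Give $Z$ its arc metric. Let $S$ be the set of $y$ for which there are two disjoint paths, starting at $a$ and $b$ in some order, one ending in $H$ and the other at $y$. Some path to $H$ meets $\{a,b\}$ only in its initial point, so $S\ne\emptyset$. Clearly $S$ is open. It suffices to show that $S$ is closed, for then $S=Z\supseteq H$.

Let $y\in\overline S$. Take a path $\beta$ from $\{a,b\}$ to $H$ missing $y$, an arc connected ball $U$ about $y$ missing $\beta$, and two paths witnessing that some point of $U$ is in $S$. If the one ending in $H$ misses $U$, then $y\in S$. Otherwise some compact path connected set $U_0$, with $y\in U_0\subseteq U$, meets both. Let $\alpha_1,\alpha_2$ be their initial parts, up to the first points in $U_0$. Follow $\beta$ backwards from $H$ until it first meets $\alpha_1\cup\alpha_2$, say in $\alpha_1$. Then $\alpha_1$ up to this point, followed by the rest of $\beta$, is a path to $H$ missing $\alpha_2\cup U_0$. So $y\in S$.
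\end{proof}

In the next two lemmas $(M,\rho)$ is a metric space whose open balls $B(x,r)$, for $r\le1$, are arc connected, and $D$ is a countable dense subset. All radii are rationals in $(0,1]$. A \emph{basic set} is a finite union of balls centered in $D$. Note that connected open subsets of $M$ are arc connected. Note also that if $C$ is a component of $B(x,r)\setminus\{x\}$, then any arc in $B(x,r)$ from $x$ to a point of $C$ lies in $C\cup\{x\}$.

\begin{lemma}\label{circle}
Let $C$ be a component of $B(x,r)\setminus\{x\}$, and let $C_s=C\cap B(x,s)$. There is a circle through $x$ in $C\cup\{x\}$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $C_s$ is disconnected for some $s\le r$;
\item[(ii)] for all $s\le r$ and $d\in D\cap C_s$ there is $\varepsilon>0$ such that $d$ and $x$ are in the same component of $B(x,s)\setminus\{w\}$ whenever $0<\rho(w,x)<\varepsilon$.
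\end{enumerate}
\end{lemma}
\begin{proof}
If $C_s$ is connected and $x$ is an interior point of an arc in $C_s\cup\{x\}$, then joining the two halves of this arc inside $C_s$ produces a circle through $x$ in $C_s\cup\{x\}$. Under (i), arcs in $B(x,s)$ from $x$ to two different components of $C_s$ meet only at $x$, so this observation applies to $C_r=C$. Assume from now on that (i) fails.

Suppose there is a circle, and fix $s$ and $d$ as in (ii). By the observation there is a circle $\Gamma$ through $x$ in $C_s\cup\{x\}$. Let $\mu$ be a path in $C_s$ from $d$ to $\Gamma$. For $w\notin\mu$ the set $\mu\cup(\Gamma\setminus\{w\})$ is connected, so $\varepsilon=\rho(x,\mu)$ works.

Conversely assume (ii), and take an arc $\alpha:[0,1]\to C\cup\{x\}$ with $\alpha(1)=x$. An \emph{ear over $t$} is an arc in $C\cup\{x\}$ which meets $\alpha$ exactly in its endpoints $\alpha(t')$ and $\alpha(t'')$, where $t'<t<t''$. Given $s\le r$, join some $d\in D\cap C_s$ to some $\alpha(t_0)$ by a path in $C_s$. For all $t<1$ close enough to $1$, (ii) gives an arc from $\alpha(t_0)$ to $x$ in $B(x,s)\setminus\{\alpha(t)\}$, and this arc contains an ear over $t$.

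Each ear lies over an open interval of parameters. So by compactness there is a finite family of ears, or a sequence of ears converging to $x$, which includes an ear over every $t$ in some interval $[t_1,1)$. Discard any ear which is over no such $t$. Let $t_*$ be the least parameter of an endpoint of a remaining ear, and let $Z$ be the union of $\alpha[t_*,1]$ and these ears. Then $Z$ is a locally connected continuum. It has no cut point, because it contains an ear over each $t\in(t_*,1)$. By the cyclic connectivity theorem $x$ lies on a circle in $Z$.
\end{proof}

Let $C^-$ and $C^+$ be components of $B(x,r)\setminus\{x\}$. We define a \emph{hub} for $(x,C^-,C^+)$ as follows. If $C^-=C^+$, it is a circle through $x$ in $C^+\cup\{x\}$. If $C^-\ne C^+$, it is an arc $H^-\cup H^+$, where $H^\pm$ is an arc in $C^\pm\cup\{x\}$ with endpoint $x$. Hubs of the second kind always exist.

\begin{lemma}\label{hubs}
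Distinct points $x_1,\dots,x_n$ of $M$, $n\ge2$, lie in order on an arc if and only if there are $r$, with the balls $U_i=B(x_i,r)$ pairwise disjoint, and components $C_i^\pm$ of $U_i\setminus\{x_i\}$ for $1<i<n$, such that:
\begin{enumerate}
\item[(a)] each $(x_i,C_i^-,C_i^+)$ has a hub;
\item[(b)] for \emph{every} choice of such hubs $H_i$, with $H_1=\{x_1\}$ and $H_n=\{x_n\}$, there are pairwise disjoint connected basic sets $V_1,\dots,V_{n-1}$ such that $V_j$ meets $H_i$ exactly when $i\in\{j,j+1\}$, and such that $V_{i-1}\cap H_i^+=V_i\cap H_i^-=\emptyset$ whenever $H_i$ is an arc.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a) and (b), and fix hubs and sets $V_j$. In $V_j$ take an arc from $H_j$ to $H_{j+1}$ meeting them only at its endpoints. For $1<i<n$, the two endpoints on $H_i$ are joined in $H_i$ by an arc containing $x_i$. Together these arcs form the required arc.

Now let $\alpha$ be an arc from $x_1$ to $x_n$ through the points in order. For $1<i<n$ choose pairwise disjoint subarcs $\alpha_i$, missing $x_1$ and $x_n$, running from $a_i$ to $b_i$ with $x_i$ in the interior. Let $\alpha_i^-\ni a_i$ and $\alpha_i^+\ni b_i$ be the components of $\alpha_i\setminus\{x_i\}$. Call $i$ \emph{split} if for some $s$, and hence for all smaller $s$, no component of $B(x_i,s)\setminus\{x_i\}$ meets both $\alpha_i^-$ and $\alpha_i^+$. Take $r$ so small that it witnesses this for every split $i$, the $U_i$ are pairwise disjoint, and $U_i\cap\alpha\subseteq\alpha_i\setminus\{a_i,b_i\}$ for $1<i<n$. Let $C_i^\pm$ be the component containing the points of $\alpha_i^\pm$ near $x_i$.

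If $i$ is split then $C_i^-\ne C_i^+$. If not, the two halves of $\alpha_i$ are joined in arbitrarily small punctured balls about $x_i$. Then $C_i^-=C_i^+$, and there is a circle through $x_i$ in $C_i^+\cup\{x_i\}$. So (a) holds.

Fix any hubs $H_i$. We find disjoint paths $\mu_i^-$ from $a_i$ to $H_i$, and $\mu_i^+$ from $b_i$ to $H_i$, inside $Z_i=\alpha_i\cup U_i$. If $i$ is split, take them in the disjoint arc connected sets $\alpha_i^-\cup C_i^-$ and $\alpha_i^+\cup C_i^+$. Then $\mu_i^\pm$ misses $H_i^\mp$. Otherwise apply Lemma~\ref{menger} to $Z_i$. Its hypothesis holds, since a point other than $x_i$ is missed by one half of $\alpha_i$, while $x_i$ is missed by a path from $a_i$ to $H_i$ in $\alpha_i^-\cup C_i^-$.

Put $b_1=x_1$, $a_n=x_n$ and $\mu_1^+=\mu_n^-=\emptyset$. Let $L_j$ be the union of $\mu_j^+$, the subarc of $\alpha$ from $b_j$ to $a_{j+1}$, and $\mu_{j+1}^-$. The $L_j$ are pairwise disjoint continua which meet and miss the sets specified in (b). For $V_j$ take a finite union of sufficiently small balls, centered in $D$ and meeting $L_j$, which covers $L_j$.
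\end{proof}

Let $\mathcal M\subseteq[0,1]^{\N\times\N}$ be the compact space of pseudometrics on $\N$ bounded by $1$. As usual we realize the completion of $m\in\mathcal M$ as
\[
M(m)=\{u\in[0,1]^\N: |u_i-u_j|\le m_{ij}\le u_i+u_j\text{ for all }i,j,\ \inf\nolimits_i u_i=0\},
\]
with the supremum metric. Here $u_i$ is the distance from $u$ to the $i$th point of the canonical dense set $D$. On $M(m)$ the metric and product topologies agree.

\begin{prop}\label{coan}
For $2\le n\le\omega$ there is a $\bP^1_1$ set $\mathcal M_n\subseteq\mathcal M$ with the following property. If all open balls of radius at most $1$ in $M(m)$ are arc connected, then $m\in\mathcal M_n$ if and only if $M(m)$ is $n$-sac.
\end{prop}
\begin{proof}
We may assume $n$ is finite. Points $y,z$ are in the same component of $B(x,s)\setminus\{w\}$ if and only if they are joined by a finite chain of balls $B(d,q)$, with $d\in D$, $\rho(d,x)+q<s$ and $\rho(d,w)>q$, consecutive balls sharing a point of $D$. This condition is Borel in $(m,x,y,z,w)$, and we use it to express all statements about components. Components are named by points of $D$. Disjointness and connectedness of basic sets are likewise tested on $D$.

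Condition (i) of Lemma~\ref{circle} is then Borel, and (ii) is $\bP^1_1$, its only uncountable quantifier being `for all $w$'. So (a) of Lemma~\ref{hubs} is $\bP^1_1$.

Parametrize a hub at $x$ by an embedding $h$ of $[-1,1]$, or of the unit circle, into $[0,1]^\N$, sending a fixed base point ($0$, in the first case) to $x$. Being a hub is a Borel condition on $h$: the compact range must lie in $M(m)$ and in $B(x,r)$, and the images of $\pm1$, or of the antipode of the base point, must lie in the prescribed components. Whether a basic set meets a hub, or half of one, is tested on a countable dense set of parameters. So (b) is a universal quantification of a Borel condition, and is $\bP^1_1$.

There are only countably many choices of $r$ and of names for the $C_i^\pm$. Hence the statement `there are at least $n$ points, and all distinct $x_1,\dots,x_n$ satisfy the condition of Lemma~\ref{hubs}' defines a $\bP^1_1$ set $\mathcal M_n$.
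\end{proof}

It follows that the $\bS^1_1$-hardness theorem of \cite{sac} has no analogue for regular curves, those with a base of open sets whose boundaries are finite.

\begin{cor}\label{regular}
For $2\le n\le\omega$, the locally connected $n$-sac continua and the regular $n$-sac continua form $\bP^1_1$ subsets of $\C(\R^N)$.
\end{cor}
\begin{proof}
The locally connected continua and the regular continua form Borel sets \cite{dm,mar}, and regular continua are locally connected. Choose a dense sequence $(d_i(X))_i$ in $X$ in a Borel way \cite[12.13]{kech}. For locally connected $X$ the metric $\rho_X$ induces the usual topology, and for $q\le 1$ we have $\rho_X(x,y)<q$ exactly when some subcontinuum of $X$ of diameter less than $q$ contains $x$ and $y$. The latter condition is $\sigma$-compact in $(X,x,y)$. So $X\mapsto(\rho_X(d_i(X),d_j(X)))_{i,j}$ is Borel on the locally connected continua, and Proposition~\ref{coan} applies.
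\end{proof}

\section{Suslinian Curves}

To apply Proposition~\ref{coan} to the arc metric of a Suslinian continuum $X$, we must select a $\rho_X$-dense sequence definably. We use the standard effective proof of the open coloring dichotomy for analytic sets (compare \cite{feng}).

\begin{lemma}\label{select}
There are C-measurable maps $d_i:\C(\R^N)\to\R^N$, $i\in\N$, with $d_i(X)\in X$, such that $\{d_i(X):i\in\N\}$ is $\rho_X$-dense whenever $X$ is Suslinian and arc connected.
\end{lemma}
\begin{proof}
Let $r=r(X)\in2^\N$ record which rational open balls meet $X$. This is a Borel function of $X$. The set $\mathcal A_X$ of embeddings of $[0,1]$ into $X$ is a $G_\delta$ subset of $C([0,1],\R^N)$, arithmetical in $r$. Call a set of paths \emph{linked} if the ranges of any two members intersect.

We claim that if $X$ is Suslinian, then every member of $\mathcal A_X$ is in a linked $\Delta^1_1(r)$ set. By the usual coding of $\Delta^1_1(r)$ sets, the union of the linked ones is $\Pi^1_1(r)$. So the set $\mathcal H$ of members of $\mathcal A_X$ outside this union is $\Sigma^1_1(r)$. Suppose $\mathcal H\ne\emptyset$. By the first reflection theorem, every linked $\Sigma^1_1(r)$ set is contained in a linked $\Delta^1_1(r)$ set. Hence any basic open set $O$ meeting $\mathcal H$ contains two members of $\mathcal H$ with disjoint ranges. These have arbitrarily small basic neighborhoods $O_0,O_1$ such that each path in $O_0$ is disjoint from each path in $O_1$. Iterating, we build a Cantor scheme with respect to a complete metric on $\mathcal A_X$. It yields uncountably many pairwise disjoint arcs in $X$, a contradiction.

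Fix a $\Sigma^1_1$ set whose sections $\mathcal U_{k,r}$, $k\in\N$, list the $\Sigma^1_1(r)$ sets of paths, for each $r$. By the Jankov--von Neumann theorem \cite[18.1]{kech} there are C-measurable maps $\gamma_k$ with $\gamma_k(X)\in\mathcal U_{k,r(X)}\cap\mathcal A_X$ whenever this set is nonempty. When it is empty let $\gamma_k(X)$ be the constant path at the lexicographically least point of $X$. Let the $d_i(X)$ list the points $\gamma_k(X)(q)$, for $k\in\N$ and rational $q\in[0,1]$.

If $X$ is Suslinian, then by the claim every arc in $X$ meets some $\gamma_k(X)$, and so meets the $\rho_X$-closure of $\{d_i(X):i\in\N\}$. If $X$ is also arc connected and nondegenerate, each of its points lies on arbitrarily small arcs. Density follows.
\end{proof}

\begin{prop}\label{suslin}
For $2\le n\le\omega$ there is a C-set $\mathcal G_n\subseteq\C(\R^N)$ such that a Suslinian continuum belongs to $\mathcal G_n$ if and only if it is $n$-sac.
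\end{prop}
\begin{proof}
The relation $\rho_X(x,y)<q$ is analytic in $(X,x,y)$. So the map $m:\C(\R^N)\to\mathcal M$ given by $m(X)_{ij}=\rho_X(d_i(X),d_j(X))$ is C-measurable. Since $\rho_X$ is complete, $y\mapsto(\rho_X(y,d_i(X)))_i$ is an isometry from the $\rho_X$-closure $X'$ of $\{d_i(X):i\in\N\}$ onto $M(m(X))$.

For $m\in\mathcal M$ and a sequence $(d_i)$ in $\R^N$, say that $u$ \emph{names} the point $x\in\R^N$ if $u\in M(m)$ and $\min(1,|x-d_i|)\le u_i$ for all $i$. This relation is Borel. By Lusin's unicity theorem \cite[18.11]{kech}, the statement `every $x\in X$ has exactly one name' is $\bP^1_1$ in $(X,m,(d_i))$. Let $\mathcal G_n$ be the set of $X$ such that this statement holds of $(X,m(X),(d_i(X)))$, and $m(X)\in\mathcal M_n$. Then $\mathcal G_n$ is a C-set.

The element of $M(m(X))$ corresponding to $y\in X'$ names $y$, and it names no other point because its coordinates have infimum $0$. So the statement about names says exactly that $X'=X$. In that case $M(m(X))$ is isometric to $(X,\rho_X)$, and by Proposition~\ref{coan} we have $m(X)\in\mathcal M_n$ if and only if $X$ is $n$-sac. Finally, a Suslinian $n$-sac continuum is arc connected, and so satisfies $X'=X$ by Lemma~\ref{select}.
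\end{proof}

\section{Rational Curves}

We first show that rationality is inductive. Away from finitely many points, a countable cut is assembled from local cuts of smaller Cantor--Bendixson rank, and these can be replaced by any other countable cuts with the same boundary data.

\begin{prop}\label{upper}
The set $R$ is an inductive subset of $\C(\R^N)$.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the family of finite unions of closed, possibly degenerate, boxes with rational vertices, and let $D=\mathcal P^3$. A \emph{cut of} $(W,A,B)\in D$ is a cut of $X\cap W$ between $A$ and $B$. Let $E_X$ be the set of triples which have a countable cut. Then $X$ is rational if and only if $E_X$ contains every triple with $A\cap B=\emptyset$. By Lemma~\ref{ind} it suffices to find an analytic induction with $\Phi_X^\infty=E_X$.

Put $(W,A,B)$ in $\Phi_X(E)$ if there are a cut $(F,G)$ of it, a finite set $P\subseteq F\cap G$, and a finite (possibly empty) or infinite sequence of triples $(V_i,A_i,B_i)\in D$, such that:
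\begin{enumerate}
\item[(1)] the $V_i$ are pairwise disjoint and miss $A\cup B\cup P$, and each neighborhood of $P$ contains all but finitely many of them;
\item[(2)] $F\cap G\subseteq P\cup\bigcup_i\Int V_i$, $F\cap\partial V_i\subseteq A_i$ and $G\cap\partial V_i\subseteq B_i$;
\item[(3)] $(W\cap V_i,A_i,B_i)\in E$ for all $i$.
\end{enumerate}
The cut $(F,G)$ is not required to be countable. The conditions are Borel, and monotone in $E$, so $\Phi$ is an analytic induction.

Suppose (1)--(3) hold with $E=E_X$, and take countable cuts $(F_i,G_i)$ of the triples in (3). Let
\[
F'=\Bigl(F\setminus\bigcup_i\Int V_i\Bigr)\cup\bigcup_iF_i,\qquad
G'=\Bigl(G\setminus\bigcup_i\Int V_i\Bigr)\cup\bigcup_iG_i .
\]
By (1) these sets are compact and form a cut of $(W,A,B)$. A point of $X\cap W\cap\partial V_i$ lies in just one of $F$ and $G$, say $F$. Then it is in $A_i$, hence not in $G_i$, hence not in $G'$. It follows that $F'\cap G'\subseteq P\cup\bigcup_i(F_i\cap G_i)$, which is countable. Thus $\Phi_X(E_X)\subseteq E_X$, and $\Phi_X^\infty\subseteq E_X$.

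Conversely let $(F,G)$ be a countable cut of $(W,A,B)$, and $S=F\cap G$. We show that $(W,A,B)\in\Phi_X^\infty$ by induction on the least $\alpha$ for which the derived set $S^{(\alpha)}$ is empty. If $S=\emptyset$, use $P=\emptyset$ and the empty sequence. Otherwise $\alpha=\beta+1$ and $P=S^{(\beta)}$ is finite and nonempty. Choose $\infty=r_0>r_1>\cdots$ tending to $0$ and avoiding the countable set $\{\dist(s,P):s\in S\}$. Let
\[
O_i=\{y:r_{i+1}<\dist(y,P)<r_i\}\setminus(A\cup B).
\]
The sets $S\cap O_i$ are compact and cover $S\setminus P$. Take $V_i\in\mathcal P$ with $S\cap O_i\subseteq\Int V_i$ and $V_i\subseteq O_i$. As $S$ misses $\partial V_i$, we can take $A_i\in\mathcal P$ containing $F\cap\partial V_i$ and missing $G$, and $B_i\in\mathcal P$ containing $G\cap\partial V_i$ and missing $F$. Now $(F\cap V_i,G\cap V_i)$ is a countable cut of $(W\cap V_i,A_i,B_i)$, and $(S\cap V_i)^{(\beta)}=\emptyset$. By the inductive hypothesis, (1)--(3) hold with $E=\Phi_X^\infty$.
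\end{proof}

Next we encode an arbitrary analytic induction in plane compacta. Each compactum is made of nested cells. To cut a cell one chooses a column of smaller cells inside it and cuts all of those. The choices of columns spell out witnesses for the induction, and wrong choices force the cut to branch into a Cantor set.

\begin{prop}\label{lower}
Let $I\subseteq\N^\N$ be inductive. There are decreasing sequences $(X_\xi^k)_{k\in\N}$ of nonempty compact subsets of $(0,1)^2$, for $\xi\in\N^\N\cup\{*\}$, with intersections $X_\xi$, such that $X_*$ has empty interior and, for all $\xi\in\N^\N$:
\begin{enumerate}
\item[(1)] $X_\xi^k\subseteq X_*^k$, and $X^k_\xi$ depends only on $\xi\restrict k$;
\item[(2)] $X_\xi$ is rational if and only if $\xi\in I$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $I=\{\xi:d_0\in\Phi_\xi^\infty\}$, where the domain of the induction is $\N$. Identify subsets of $\N$ with elements of $2^\N$. For each $d$ fix a tree $T_d$ on $\N\times2\times\N$ such that $d\in\Phi_\xi(E)$ if and only if $(\xi,E,z)$ is a branch of $T_d$ for some $z\in\N^\N$.

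\smallskip\noindent\textbf{The cells.}
Each cell will be a closed topological disk $Q$, with two disjoint arcs in its boundary called its left and right \emph{ends}. Write $Q^\circ$ for $Q$ minus its ends. There is one cell of level $0$, the \emph{root}, of diameter at most $1$ and contained in $(0,1)^2$.

Given a cell $Q$ of level $k$, choose an embedding $e_Q:\R\times[0,7]\to Q^\circ$, whose range is not dense in $Q$, such that the \emph{columns} $e_Q([j,j+1]\times[0,7])$, $j\in\Z$, have these properties. They form a null family, each has diameter at most $2^{-k-1}$, and their set of accumulation points is exactly the left end as $j\to-\infty$, and exactly the right end as $j\to+\infty$. To do this identify $Q$ with $[-1,1]\times[-2,2]$, with ends $\{\pm1\}\times[-1,1]$, and put
\[
e_Q(t,v)=\Bigl(\varphi(t),\ \sin\frac1{1-\varphi(t)^2}+\eta v\,(1-\varphi(t)^2)\Bigr),
\]
where $\eta>0$ is small and $\varphi:\R\to(-1,1)$ is a homeomorphism which increases slowly enough. The \emph{children} of $Q$ are the following cells of level $k+1$. They are the disks $e_Q([j,j+1]\times J)$, with left end $e_Q(\{j\}\times J)$ and right end $e_Q(\{j+1\}\times J)$, where
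\[
J\in\{[0,3],[4,7]\}\ \text{ for odd }j,\qquad J\in\{[0,1],[2,5],[6,7]\}\ \text{ for even }j .
\]
So an even column has a \emph{middle} child and two \emph{outer} children. By induction, the cells of each level form a null family, and distinct cells $Q,Q'$ of one level satisfy $Q^\circ\cap Q'=\emptyset$. Index the columns with $j\equiv2\pmod4$ bijectively by the pairs $(\varepsilon,z)\in2\times\N$.

\smallskip\noindent\textbf{The compacta.}
Fix $\xi\in\N^\N$. We declare certain cells \emph{used}, and give each a label $(d,u)$, where $d\in\N$ and $u\in(2\times\N)^{<\N}$. The root is used and has label $(d_0,\emptyset)$. Let $Q$ be used, with label $(d,u)$, and let $l$ be the length of $u$. Call a column of $Q$ \emph{legal} if it has an index $(\varepsilon,z)$ and $(\xi\restrict(l+1),u\concat(\varepsilon,z))\in T_d$.
\begin{itemize}
\item In a legal column with index $(\varepsilon,z)$, the middle child is used and has label $(d,u\concat(\varepsilon,z))$. We call it a \emph{continuation} of $Q$. If $\varepsilon=0$ the outer children are not used. If $\varepsilon=1$ they are used, with label $(l,\emptyset)$.
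\item In every other column all children are used, with label $(d_0,\emptyset)$.
\end{itemize}
For $\xi=*$, declare all cells used. In either case let $S_k$ be the union of the ends of the used cells of level at most $k$, and let $X^k_\xi$ be the union of $S_k$ and the used cells of level $k$. By the choice of the maps $e_Q$:
\begin{quote}
$(\dagger)$ the columns of the used cells of level $k$ form a null family, and for each $\delta>0$ all but finitely many lie within $\delta$ of $S_k$.
\end{quote}
By induction $S_k$ and $X_\xi^k$ are compact, and clearly $X_\xi^{k+1}\subseteq X^k_\xi$. The set $X_\xi$ contains every $S_k$, and the common point of every infinite nested sequence of used cells. For a used cell $Q$, the set $X_\xi\cap Q^\circ$ is covered by the used children of $Q$. Since $l$ never exceeds the level of $Q$, (1) holds.

Each $S_k$ is a countable union of arcs, so it is rational and meager. If $X_*$ contained an open disk, this disk would therefore contain a point lying in cells of all levels, and so a whole cell $Q$. That is impossible, since the range of $e_Q$ is not dense in $Q$.

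It remains to prove (2). Fix $\xi\in\N^\N$, write $X=X_\xi$, and from now on consider only used cells. Call $Q$ \emph{good} if $X\cap Q$ has a countable cut $(F_Q,G_Q)$ between its left and right ends.

\begin{claim}
If $\xi\in I$ then every cell is good.
\end{claim}
\noindent\textit{Proof: }
Let $E$ be the set of $d$ such that every cell labeled $(d,\emptyset)$ is good. We show that $\Phi_\xi(E)\subseteq E$. Let $(\xi,E,z)$ be a branch of $T_d$, and let $Q_0$ have label $(d,\emptyset)$. Recursively, let $Q_{l+1}$ be the continuation of $Q_l$ in the legal column with index $(E(l),z(l))$, and let $j_l$ be the number of this column. Any other cell in this column has label $(l,\emptyset)$ with $l\in E$, and so is good.

Let $F_l$ be the union of the left end of $Q_l$, the set $X\cap e_{Q_l}((-\infty,j_l]\times[0,7])$, and the sets $F_Q$ for these at most two other cells $Q$. Define $G_l$ symmetrically, using the right end, $[j_l+1,\infty)$ and the sets $G_Q$. Then $F_l$ and $G_l$ are compact, $F_l\cap G_l$ is countable, and $X\cap Q_l\subseteq F_l\cup G_l\cup Q_{l+1}$. The set $F_l$ misses the right end of $Q_l$, and meets $Q_{l+1}$ only in its left end. The symmetric statements hold for $G_l$. Hence $F_l\cap G_{l'}=\emptyset$ when $l\neq l'$. The cells $Q_l$ shrink to a point $p$, and so $\{p\}\cup\bigcup_lF_l$ and $\{p\}\cup\bigcup_lG_l$ form a countable cut, showing that $Q_0$ is good.

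Thus $d_0\in\Phi_\xi^\infty\subseteq E$. An odd column of any cell $Q$ therefore holds two good children. Cutting both, and adding what lies to the left and to the right of that column as above, shows that $Q$ is good. \subqed

\begin{claim}
If every cell is good then $X$ is rational.
\end{claim}
\noindent\textit{Proof: }
Let $A,B\subseteq X$ be disjoint, closed and nonempty. Choose $k$ so that their closed $2^{-k}$-neighborhoods $A',B'$ are disjoint. Take a countable cut $(F,G)$ of the rational compactum $S_k$ between $A'$ and $B'$.

For a cell $Q$ of level $k$ and $j\in\Z$, let the \emph{piece} $P_{Q,j}$ be the union of the sets $G_{Q'}$ for children $Q'$ in column $j-1$, and the sets $F_{Q'}$ for children $Q'$ in column $j$. The pieces are compact, have diameter at most $2^{-k}$, and have union $X\setminus S_k$. Two of them can meet only if they are $P_{Q,j}$ and $P_{Q,j+1}$, and then the intersection is countable.

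Form $F'$ by adding to $F$ all pieces $P$ with $\dist(P,F\cup A')\le\dist(P,G\cup B')$. Form $G'$ by adding the other pieces to $G$. Suppose $y$ is a limit of points from distinct pieces added to $F$. By $(\dagger)$, $y\in S_k=F\cup G$ and $\dist(y,F\cup A')\le\dist(y,G\cup B')$. So $y\in(F\cup A')\cap S_k=F$. Thus $F'$ is compact, and likewise so is $G'$. A piece meeting $A$ lies in $A'$ and is added to $F$, while a piece meeting $B$ lies in $B'$ and is added to $G$. Hence $(F',G')$ is a countable cut of $X$ between $A$ and $B$. \subqed

\begin{claim}
If $\xi\notin I$ then $X$ is not rational.
\end{claim}
\noindent\textit{Proof: }
Let $E=\Phi_\xi^\infty$. Call a cell with label $(d,(\varepsilon_i,z_i)_{i<l})$ \emph{active} if $d\notin E$ and $\{i<l:\varepsilon_i=1\}\subseteq E$. The root is active. There is no infinite sequence of active cells, each a continuation of the one before. Indeed, such a sequence would give a branch $(\xi,E',z)$ of some $T_d$, with $d\notin E$ and $E'\subseteq E$, whereas $\Phi_\xi(E')\subseteq\Phi_\xi(E)\subseteq E$.

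Let $Q$ be active. In a column of $Q$ which is not legal, all children are active. In a legal column the active children are the two outer ones if $\varepsilon=1$ and $l\notin E$, and otherwise just the continuation. Make the active children into a graph by calling two of them \emph{adjacent} if their ends share an arc. We check that:
\begin{quote}
$(\ddagger)$ this graph is connected, and stays connected when any one vertex which is not a continuation is removed.
\end{quote}
The lowest active children of the successive columns form a two-way infinite path in the graph, and so do the highest. These two paths share only continuations. Every remaining vertex is a middle child adjacent to both paths, and there is such a vertex in every column with $j\equiv0\pmod4$. After the removal one path is intact. The other has at most two components, each infinite, and so each is joined to the intact path through a middle child. This proves $(\ddagger)$.

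Suppose $(F,G)$ is a countable cut of $X$ between the ends of the root. Color the points of $X\setminus G$ red and those of $X\setminus F$ blue. Both colors are open in $X$, and only the points of $F\cap G$ are uncolored. Call a cell \emph{divided} if both colors occur on the union of its ends. The root is divided. An undivided cell has exactly one color on its ends, and adjacent undivided cells have the same color, because arcs are uncountable.

Let $Q$ be active and divided. Every neighborhood of a point on an end of $Q$ contains a column, and every column contains an active child. So $Q$ has undivided active children of both colors. By $(\ddagger)$, it has either a divided active continuation or two divided active children. As there is no infinite sequence of active continuations, $Q$ contains two distinct divided active cells of the same level.

Repeating this gives a binary tree of divided cells. Distinct branches shrink to distinct points, since the point of a branch lies in $Q^\circ$ for each cell $Q$ of that branch. All these points are limits of both colors, and so lie in $F\cap G$. This contradicts the countability of the cut. \subqed

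Claims 1--3 give (2).
\end{proof}

\section{Complexity}

We now enlarge the compacta of Proposition~\ref{lower} to strongly arc connected continua, without affecting rationality. Fix an inductive set $I\subseteq\N^\N$ and the corresponding sets $X_\xi^k$.

Let $\Sq_k(\xi)$ be the set of closed dyadic subsquares of $[0,1]^2$ of side $2^{-k}$ which meet $X_\xi^k$. Under inclusion $\Sq(\xi)=\bigcup_k\Sq_k(\xi)$ is a tree with root $[0,1]^2$, and it is a subtree of $\Sq(*)$. For $\xi\in\N^\N$, its levels up to $k$ depend only on $\xi\restrict k$. Every dyadic subsquare meeting $X_\xi$ belongs to $\Sq(\xi)$, and $\bigcap_k\bigcup\Sq_k(\xi)=X_\xi$.

\begin{lemma}\label{plane}
There is a continuous map $\xi\mapsto K_\xi$ from $\N^\N$ to $\C(\R^2)$ such that each $K_\xi$ is $3$-sac, $(0,0)\in K_\xi\subseteq[0,1]^2$, and $K_\xi$ is rational if and only if $\xi\in I$.
\end{lemma}
\begin{proof}
The \emph{window} of a square is the union of the boundaries of its four quarters. Let $W_k$ be the union of the windows of the squares in $\Sq_0(\xi)\cup\dots\cup\Sq_k(\xi)$, and let
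\[
K_\xi=X_\xi\cup\bigcup_kW_k=\bigcap_k\Bigl(W_k\cup\bigcup\Sq_k(\xi)\Bigr).
\]
This set is compact, and it is rational exactly when $X_\xi$ is. It lies within Hausdorff distance $2^{1-k}$ of $W_k$, which depends only on $\xi\restrict k$. So the map is continuous.

By induction each $W_k$ is a connected graph without cut points. Since their increasing union is dense, $K_\xi$ is a continuum without cut points. For $S\in\Sq_k(\xi)$, the windows of the members of $\Sq(\xi)$ contained in $S$ form a dense connected subset of $K_\xi\cap S$. So $K_\xi$ is a finite union of arbitrarily small continua, and hence is locally connected. It is $3$-sac by the cyclic connectivity theorem and Theorem~\ref{quoted}(2).
\end{proof}

\begin{lemma}\label{space}
There are a one-dimensional compactum $L_*$ and a continuous map $\xi\mapsto L_\xi$ from $\N^\N$ to $\C(L_*)$ such that each $L_\xi$ is $\omega$-sac, $\bigcap_\xi L_\xi$ is infinite, and $L_\xi$ is rational if and only if $\xi\in I$.
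\end{lemma}
\begin{proof}
Let $Y$ be an $\omega$-sac rational continuum, given by Theorem~\ref{quoted}(4). Choose pairwise disjoint sets $A_0,\dots,A_4\subseteq Y$, each a nontrivial convergent sequence with its limit. For each $S\in\Sq(*)$ take a copy $Y_S$ of $Y$, called a \emph{tile}. When $S'\in\Sq(*)$ is the $j$th quarter of $S$, glue $A_0$ in $Y_{S'}$ homeomorphically to $A_j$ in $Y_S$. Call the resulting set $Y_S\cap Y_{S'}$ the \emph{seam} of the edge $SS'$. The union $T$ of the tiles is locally compact, separable and metrizable. Let $T\cup\{\infty\}$ be its one-point compactification.

Send the seam of $SS'$ to the center of $S'$, and use Tietze's theorem to extend this to a continuous $f:T\to[0,1]^2$ with $f(Y_S)\subseteq S$ for all $S$. Identify $T$ with the graph of $f$ in $(T\cup\{\infty\})\times[0,1]^2$. For $\xi\in\N^\N\cup\{*\}$ let
\[
L_\xi=(\{\infty\}\times X_\xi)\cup\bigcup\{Y_S:S\in\Sq(\xi)\}.
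\]
This set is compact. Along a branch of $\Sq(\xi)$ shrinking to $p$ the tiles converge to $(\infty,p)$, and every $p\in X_\xi$ arises from some branch. So the connected union of the tiles is dense, and $L_\xi$ is a continuum. The union of its tiles of level at most $k$ converges to $L_\xi$, uniformly in $\xi$, which gives continuity. By the sum theorems, $L_*$ is one-dimensional and $L_\xi$ is rational exactly when $X_\xi$ is. Every $L_\xi$ contains the root tile.

Fix distinct points $x_1,\dots,x_n$ in $L_\xi$. We give each a \emph{home}. If $x_i\in T$, its home is the smallest $S\in\Sq(\xi)$ with $x_i\in Y_S$. If $x_i=(\infty,p)$, its home is a branch of $\Sq(\xi)$ shrinking to $p$. Distinct points of the second kind have distinct homes. For $i<n$, let the $i$th \emph{route} be the geodesic in the tree $\Sq(\xi)$ from the home of $x_i$ to the home of $x_{i+1}$. It may be a single vertex, a finite path, or a one-way or two-way infinite path.

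For every route and every edge on it choose a \emph{crossing point}, an isolated point of the seam of that edge. Seams are infinite and each edge is on fewer than $n$ routes, so we can make all crossing points different from each other and from the $x_i$. Now the $i$th route has an entry point and an exit point in each of its tiles. These are crossing points, except that the entry in a first tile is $x_i$ and the exit in a last tile is $x_{i+1}$.

In a given tile $Y_S$ the entry--exit pairs link up into finitely many disjoint finite sequences of distinct points. List these sequences one after another, followed by any finite set of other points of $Y_S$, and take an arc in $Y_S$ through the whole list in order. Its subarcs join each entry to the corresponding exit, meet only at common endpoints, and avoid the extra points. We make this choice in every tile, parents before children, taking as the extra points:
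\begin{enumerate}
\item[(1)] the limit points of the seams between $S$ and its children in $\Sq(\xi)$;
\item[(2)] those $x_i\in Y_S$ whose home is not $S$;
\item[(3)] the points of $Y_S$, other than crossing points, which lie on the arcs already chosen in the parent tile.
\end{enumerate}
The set in (3) is finite, since the arcs in the parent tile miss the limit point of the seam. None of these points is an entry or exit in $Y_S$. For (1) and (2) this follows from the choice of homes and crossing points, and for (3) it follows from (2) applied to the parent.

By (3), arcs chosen in different tiles meet only at their common crossing points. The arcs along the $i$th route, together with $x_i$ and $x_{i+1}$, therefore form an arc from $x_i$ to $x_{i+1}$. At an infinite end of the route this uses the convergence of the tiles to the point concerned. These $n-1$ arcs meet only at the common endpoints of consecutive ones, so their union is an arc through $x_1,\dots,x_n$ in order.
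\end{proof}

\begin{theorem}\label{main}
Let $N\ge2$. The set $R$ of rational continua is a complete $\bS^1_1$-inductive subset of $\C(\R^N)$. So are the sets $R_n$, for $2\le n\le\omega$, and $R_{n,\neg(n+1)}$, for $2\le n<\omega$, except when $N=2$ and $n\ge4$, in which case they are empty.
\end{theorem}
\begin{proof}
Rational continua are Suslinian, so Proposition~\ref{suslin} gives
\[
R_n=R\cap\mathcal G_n\qquad\text{and}\qquad R_{n,\neg(n+1)}=R\cap(\mathcal G_n\setminus\mathcal G_{n+1}).
\]
By Proposition~\ref{upper} and Lemma~\ref{ind}, all the sets in question are inductive. For completeness let $I\subseteq\N^\N$ be inductive.

Let $N=2$. The sets with $n\ge4$ are empty by Theorem~\ref{quoted}(1). The map $\xi\mapsto K_\xi$ of Lemma~\ref{plane} reduces $I$ to each of $R$, $R_2$ and $R_3=R_{3,\neg4}$. The continuum $K_\xi\cup([-1,0]\times\{0\})$ is $2$-sac but not $3$-sac, by Theorem~\ref{quoted}(2), and this gives a reduction to $R_{2,\neg3}$.

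Let $N\ge3$. By the Menger--N\"obeling theorem, the one-dimensional compactum $L_*$ of Lemma~\ref{space} embeds in $\R^3$. Under a fixed embedding, $\xi\mapsto L_\xi$ reduces $I$ to $R$ and to every $R_n$. For finite $n$, glue a new copy $Y'$ of $Y$ to $L_*$ at exactly $n-1$ points of $\bigcap_\xi L_\xi$, and embed $L_*\cup Y'$ in $\R^3$. By Theorem~\ref{quoted}(3), each $L_\xi\cup Y'$ is $n$-sac but not $(n+1)$-sac. It depends continuously on $\xi$, and it is rational if and only if $\xi\in I$. This reduces $I$ to $R_{n,\neg(n+1)}$.
\end{proof}

With Lemma~\ref{ind} this places the sets in the projective hierarchy.

\begin{cor}
Each nonempty set in Theorem~\ref{main} is $\bD^1_2$, and every C-set in $\N^\N$ is a continuous preimage of it. In particular it is both $\bS^1_1$-hard and $\bP^1_1$-hard, but neither $\bS^1_2$-hard nor $\bP^1_2$-hard.
\end{cor}

\section*{Open Problems}

The authors of \cite{sac} ask whether the regular $n$-sac curves have a simple characterization. Corollary~\ref{regular} gives only an upper bound.
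\begin{itemize}
\item For $4\le n<\omega$, is the set of regular $n$-sac curves Borel, or is it $\bP^1_1$-complete?
\end{itemize}
By Proposition~\ref{suslin}, once a continuum is known to be rational, deciding whether it is $n$-sac is a C-set condition. By \cite[Theorem~16]{sac} and its proof, it is still $\bS^1_1$-hard.
\begin{itemize}
\item What is the least complexity of a set $\mathcal G\subseteq\C(\R^3)$ with $\mathcal G\cap R=R_n$?
\end{itemize}

\end{document}
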